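\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\G{\Gamma}
\def\S{\Sigma}

\begin{document}

\title[Negative curves with a point of multiplicity at most six]
{Negative curves with a point of multiplicity at most six on very general blow-ups of $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The only negative curves on a very general blow-up of the plane are expected to be the $(-1)$-curves. De Fernex proved this for curves with a double point at one of the centers. We prove it for curves whose multiplicity at one center lies between $2$ and $6$.
\end{abstract}

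\maketitle

\section*{Introduction}

The Segre--Harbourne--Gimigliano--Hirschowitz conjecture on linear systems of plane curves has the following consequence.

\begin{conj}\label{conj}
Let $Y$ be the blow-up of $\P^2$ at finitely many very general points. Every integral curve $C\subset Y$ with $C^2<0$ is a $(-1)$-curve.
\end{conj}

The weaker conjecture of Nagata was recently proved in \cite{OA} (see also \cite{Te}), but Conjecture~\ref{conj} is open. It is known when \emph{all} the multiplicities of $C$ at the centers are at most $11$ \cite{DJ}. Much less is known under an assumption on a \emph{single} multiplicity $m$. De Fernex \cite{dF} settled the case $m=2$, building on \cite{EL,Xu}. For $m\ge2$, the normalization of $C$ has gonality at most $C^2+m$ \cite{Bas,KSS}, and Fontanari \cite{Fo} showed that $C^2\ge-1$ when $m=3$. These inequalities leave room for irrational curves as soon as $m\ge3$. We prove the following.

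\begin{thm}\label{main}
Conjecture~\ref{conj} holds for every curve whose image in $\P^2$ has multiplicity $2$, $3$, $4$, $5$ or $6$ at one of the centers.
\end{thm}

Nothing is assumed about the degree, the number of centers or the other multiplicities.

The proof has two parts. Where \cite{dF} differentiates the equation of $C$ once with respect to the singular point, we use products of higher derivatives, and in one case the Laplace equation that they satisfy. This bounds $h^1(\O_Y(C))$ in terms of $m$. We then exclude the remaining classes by moving points onto the cubic through nine of the centers. The use of this degeneration together with semistability is due to Petrakiev \cite{Pe1,Pe2}, and the passage from theta functions to lattice points is the method of \cite{OA}. We rely on the computer-assisted theorem of \cite{DJ}; all other verifications are done by hand.

We do not settle the cases $m=1$ and $m\ge7$. The theorem of \cite{dF} holds with any smooth projective surface in place of $\P^2$, but in that generality it fails already for $m=3$ (Remark~\ref{sharp}).

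The ground field is $\C$, and ``very general'' means outside a countable union of proper closed subsets.

\section{Standard classes}\label{standard}

We write $(d;m_1,\dots,m_r)$ for the class $dH-\sum m_iE_i$, and $K$ for the canonical class. Cohomology of classes is computed at very general points, so it is invariant under the Cremona group. A class $G$ is \emph{special} if $h^0(G)h^1(G)\ne0$. It is \emph{standard} if $m_1\ge\dots\ge m_r\ge0$ and $d\ge m_1+m_2+m_3$. The standard classes are the sums of the \emph{generators}
$$
H,\qquad Q=H-E_1,\qquad Q'=2H-E_1-E_2,\qquad \omega_s=3H-E_1-\dots-E_s\quad(s\ge3).
$$
We denote by $\G$ the strict transform of the cubic through the first nine points. Its class is $\omega_9$, and its multiples do not move.

The following facts are classical (see \cite{Ha}). A standard class has degree at least $m_3$ on every $(-1)$-curve other than the $E_i$. Every effective class can be written as
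\begin{equation}\label{zar}
G=P+\sum a_jC_j,\qquad a_j>0,
\end{equation}
where the $C_j$ are disjoint $(-1)$-curves, $P\cdot C_j=0$, and $P$ is Cremona equivalent to a standard class. Then $h^0(G)=h^0(P)$ and $h^1(G)=h^1(P)+\sum\binom{a_j}2$.

\begin{thm}\label{known}
A standard class $P$ is non-special in each of these cases:
\begin{enumerate}
\item[(i)] $r\le10$ and $K\cdot P\le0$ \textup{(Harbourne \cite{Ha})};
\item[(ii)] $m_1\le11$ \textup{(Dumnicki--Jarnicki \cite{DJ})}.
\end{enumerate}
\end{thm}

\begin{lem}\label{nine}
Let $L=(d;m_1,\dots,m_9)$ be standard with $b=L\cdot\G>0$, and put $L'=L-m_9\G$. Then $L^2=2bm_9+L'^2$ and $0\le L'^2\le b^2$. Moreover:
\begin{enumerate}
\item[(i)] either $L'=\frac b2Q$; or $L'^2=b-2$ and $L'$ is $2H$, $H+jQ$ or $Q'+jQ$; or $L'^2\ge\max(b,2b-9)$;
\item[(ii)] the number $\Delta=L^2+b^2-2bm_1$ vanishes if $L'$ is a multiple of $Q$ or of $\omega_8$, and is at least $b/2$ otherwise.
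\end{enumerate}
\end{lem}

\begin{proof}
The class $L'$ is nef on a del Pezzo surface of degree one, so $L'^2\le b^2$ by the Hodge index theorem. Write $b_A=A\cdot\G$.

(i) If $L'$ is not among the listed classes, then $L'=A+B$ with $B$ nef and $A$ one of $\omega_0,\dots,\omega_8,2Q'$. Here $A-\omega_8$ is effective and $A^2=b_A\le\min(b,9)$. Hence $L'^2\ge b_A+2(b-b_A)$.

(ii) The quadratic form $\Delta$ has $\G$ in its kernel. On the other generators its polarization satisfies
$$
\Delta(A,B)\ge A\cdot B+(b_A-1)(b_B-1)-1\ge0,
$$
and the middle term is at least $b_B/2$ if $A\ne Q,\omega_8$. Finally, $\Delta(i\omega_8+jQ)=2ij$.
\end{proof}

For the rest of the paper, suppose that $C$ is a counterexample to Theorem~\ref{main}. Put
$$
e=-C^2,\qquad h=h^1(C)=p_a(C)-1+e>0.
$$
By \eqref{zar} we may assume that $C$ is standard. By Theorem~\ref{known}, $m_1\ge12$ and at least ten multiplicities are positive.

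If $m_i=1$, then $h^0(C+E_i)=2$, so $(C+E_i)\cdot C\ge0$ and $e=1$. If also $m_j=1$, then $C+E_i+E_j$ cuts a pencil of degree one on $C$, and $C$ is a $(-1)$-curve. So at most one multiplicity equals $1$. Some $(-1)$-curve has intersection number between $2$ and $6$ with $C$. Therefore the smallest multiplicity greater than $1$, which we call $m$, is at most $6$.

\section{Derivatives of a negative curve}

This section is devoted to the proof of the following bound.

\begin{prop}\label{bound}
We have $m\ge3$, and $h\le2,4,7,9$ for $m=3,4,5,6$ respectively.
\end{prop}

Let $E$ be one of the $E_i$ with $C\cdot E=m$. Contract it to a point $o$ of a surface $X$, and let $D\subset X$ be the image of $C$. As $o$ moves, $D$ is defined by a section $F\in H^0(X,D)$ depending holomorphically on $o$. Let $S^j$ be the space of binary forms of degree $j$ in local coordinates $\xi,\eta$ at $o$. Let $W_j\subset S^j$ be the space of initial forms of sections of $D$ vanishing to order at least $j$. Thus $W_m$ is spanned by the initial form $f$ of $F$, which defines the scheme $Z=C\cap E$.

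Since $o$ is very general, such sections can be differentiated with respect to $o$. Up to sign, this differentiates their initial forms, so $\partial W_j\subset W_{j-1}$. The derivatives of $F$ of order at most $j$ restrict to a subspace
$$
V_j\subset H^0(\O_C(C+jE)).
$$

As in \cite{dF}, $V_1$ is a pencil, because a reduced curve cannot stay fixed while its singular point moves. Let $\widetilde C$ be the normalization of $C$, and let $\pi:\widetilde C\to\P(T_oX)=E$ send a point to the direction $v$ for which $\partial_vF$ vanishes there. The maps $\psi:\widetilde C\to X$ form a family near $o$, and $\pi$ is given by the sections $\partial_v\psi$ of the normal sheaf of $\psi$ modulo torsion (cf.\ \cite{AC}). In particular, $\pi$ sends each branch of $D$ at $o$ to its tangent direction.

Let $\beta$ be the number of these branches, $\tau$ the number of distinct roots of $f$, and $\delta=p_a(C)-g(\widetilde C)$. The normal sheaf modulo torsion has degree at most $D^2-m(m-1)-2\delta-(m-\beta)$, and $\beta\le\tau+\delta$. Rational negative curves are $(-1)$-curves \cite[Proposition~2.4]{dF}. Therefore
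\begin{equation}\label{gon}
2\le\deg\pi\le\beta-e-2\delta\le\tau-e-\delta.
\end{equation}
In particular $m\ge\tau\ge3$.

We use Clifford's inequality on the integral curve $C$ in the following form. If $\O_C(nC+jE)$ has $N$ independent sections, and $N$ exceeds half its degree plus one, then its $h^1$ vanishes, so
\begin{equation}\label{cliff}
h\le jm-(n-1)e-N.
\end{equation}
We also need three standard facts on binary forms.
\begin{itemize}
\item If $U\subset S^j$ has no common zero, then $\dim S^1U\ge\min(\dim U+2,j+2)$.
\item For any $U\subset S^j$, we have $\dim\partial U\ge\min(\dim U,j)$.
\item If $m\ge4$, $\tau\ge3$ and the second partials of $f$ are dependent, then $f=\xi^m+\eta^m$ in suitable coordinates.
\end{itemize}

Let $\rho_j$ be the rank of the restriction of $H^0(\O_C(2C+jE))$ to $Z$. Then
$$
h^0(\O_C(2C+jE))\ge3+\rho_3+\dots+\rho_j.
$$
By Euler's identity, $(f_\xi,f_\eta)=\theta\cdot(\eta,-\xi)$ on $Z$, for a section $\theta$ of $\O_Z(m-2)$. Hence the image of this restriction contains $\theta S^1W_{m-j+1}$.

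\begin{proof}[Proof of Proposition~\ref{bound} when $f$ is reduced]
If $m=3$, then $\dim V_2\ge4$, and \eqref{cliff} gives $h\le2$.

Let $m\ge4$. The section $\theta$ is a unit, so $\rho_3\ge4$. For $m=4$ this gives $h\le12-1-7=4$. The functional $g\mapsto\sum_Zg/\theta^2$ kills $\theta S^{m-2}$, by the residue theorem. It does not kill the Hessian $f_{\xi\xi}f_{\eta\eta}-f_{\xi\eta}^2$, which equals $-(m-1)^2\theta^2$ on $Z$. Hence $\rho_4\ge\dim S^1W_{m-3}+1\ge5$ for $m\ge5$. For $m=5$ we get $h\le20-1-12=7$. For $m=6$ and $\dim W_4\ge3$, we have $\rho_3\ge5$ and $\rho_4=6$, so $h\le24-1-14=9$.

There remains the case $m=6$, $\dim W_4=2$. We know that $\dim V_1V_2\ge7$ and $\rho_4\ge5$. So it suffices to find two sections of $\O_C(2C+3E)$ that are independent modulo $V_1V_2$.

At all points near $o$, the form $f$ is a sum of two sixth powers. Integrate the two resulting direction fields to get local coordinates $(u,v)$ on $X$. Let $(s,t)$ be the coordinates of the moving point, and put $\xi=s-u$, $\eta=t-v$. Then $W_4=\langle\xi^4,\eta^4\rangle$, hence $W_5=\langle\xi^5,\eta^5\rangle$. Since $F_{st}$ vanishes to order $5$, there is a Laplace equation
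$$
F_{st}=\alpha_1F_s+\alpha_2F_t+\alpha_0F,\qquad\alpha_i=\alpha_i(s,t).
$$
Expand $F$ in $\xi,\eta$ with $(u,v)$ fixed. By induction, the equation forces the coefficients of $\xi^i\eta^j$ with $i,j\le5$ to vanish. Thus $F\in(\xi^6,\eta^6)$. The Laplace transform $F'=F_s-\alpha_2F$ satisfies $F'_t=\alpha_1F'+\lambda F$ for a function $\lambda(s,t)$. Reading this modulo $\xi^5$, we find
$$
F'=A\xi^5+B\eta^7,
$$
where $A$ is a unit. Moreover $B$ is a unit where $\lambda\ne0$, and we may take $B=0$ if $\lambda$ vanishes identically.

We claim that $\lambda$ is not identically zero. Otherwise the divisor of $F'$ contains $5T$, where $T$ is an integral curve containing the germ $\xi=0$. Both $T$ and $D$ pass through a very general point, so they are nef, and $5D\cdot T\le D^2\le35$. The sections $\partial_t^jF$ vanish on the germ to orders $6,5,\dots,0$. By Clifford and Riemann--Roch, $p_a(T)\le1$, that is, $K_X\cdot T\le-T^2\le0$.

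If $K_X\cdot T=0$, then $T^2=0$ and $T$ is Cremona equivalent to a multiple of $\omega_9$, which does not move. If $K_X\cdot T<0$, then either $T\sim Q$, or $T$ has positive degree on every generator. The class $D$ is standard up to order, so $D\cdot T\ge m_2+m_3$ or $D\cdot T\ge m_1$, respectively. Either way $D\cdot T\ge12$. This proves the claim.

We may thus assume that $\lambda(o)\ne0$, and we now fix $(s,t)$ at $o$. The section
$$
\Phi=F'F_{sss}-\tfrac45F_{ss}^2
$$
vanishes to order at least $9$, so it lies in $H^0(2C+3E)$. Modulo $(\xi^8,\eta^8)+(\xi,\eta)^{11}$ it equals $c\,\xi^3\eta^7+c'\xi^4\eta^6$, with $c\ne0$. Define $\Phi^*$ by exchanging $s$ and $t$.

A relation on $C$ lifts to an identity $a\Phi+a^*\Phi^*+R=FJ$. Here $J\in H^0(C+3E)$, and $R$ is a combination of products of $F_s$ or $F_t$ with $F_s,F_t,F_{ss},F_{tt}$. The monomials $\xi^3\eta^6,\xi^2\eta^7,\xi^6\eta^3,\xi^7\eta^2$ do not occur on the left, so $J$ has no cubic term. Its quartic term lies in $\langle\xi^4,\eta^4\rangle$. Then $\xi^3\eta^7$ and $\xi^7\eta^3$ occur neither in $FJ$ nor in $R$. Hence $a=a^*=0$.
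\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound} when $f$ is not reduced]
Now $m\ge4$ and $\dim V_2=5$. Let $M$ be the pull-back of $C+2E$ to $\widetilde C$; it has degree $2m-e$. The base divisor $B$ of $V_1$ on $\widetilde C$ has degree at least $\mu-1$ over a root of multiplicity $\mu$. Such a root is a base point of $V_2$ exactly when $\mu\ge3$.

\emph{Suppose that $\deg\pi=2$.} If $M$ is special, then $|M|$ is composed with $\pi$. The base divisor $E|_{\widetilde C}+B$ of $V_1\subset H^0(M)$ is then the fixed part of $|M|$ plus a sum of fibers. In the fiber over a root with $\mu\le2$ it therefore has degree at least $2\mu$, so $B$ has degree at least $\mu$ there. At most one root has $\mu\ge3$. Thus $\deg B\ge m-1$, whereas $\deg B=m-e-2$. So $M$ is non-special, and \eqref{gon} gives $h\le2m-5+\delta\le3m-9$.

\emph{Suppose that $\deg\pi\ge3$, and that $m=5$ or $f$ has a triple root.} By \eqref{gon}, $\deg\pi=3$, $e=1$ and $\delta=0$. The moving part of $V_2$ has degree at most $9$ if $m=5$, and at most $10$ if $m=6$. If it is birational, Castelnuovo's bound in $\P^4$ gives $h=g(C)\le7$ or $9$, respectively. Otherwise $C$ is a double cover of a curve of genus at most one, and $g(C)\le4$ by the Castelnuovo--Severi inequality.

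\emph{In the remaining case}, $m=6$, $\deg\pi\ge3$, and $f$ has one or two double roots, the others being simple. We have $S^1W_3=S^4$, and $\theta S^4$ consists of all sections on $Z$ that vanish at the double roots. Squares of second partials take independent values at those roots, so $\rho_4=6$. It now suffices to prove that $\dim V_1V_2\ge8$.

Put a double root at $z=\xi/\eta=0$. By \eqref{gon}, the branches of $D$ with this tangent form an ordinary cusp or an ordinary tacnode. Parametrize them in the family by $\psi=o+aw^2+bw^3+\cdots$, or by $\psi_\pm=o+aw+b_\pm w^2+\cdots$, respectively. Requiring $\partial_v\psi$ to be tangent to the branch gives, modulo $w^2$,
$$
\pi=\tfrac32z\qquad\text{or}\qquad\pi=2z+cw,
$$
with the same $c$ on both branches. So $\pi$ is a morphism on $C$ near $Z$. Its restriction to $Z$ is the identity at simple roots, and is $\frac32z$ or $2z$ at a double root.

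We have $\dim V_1V_2=10-\dim\{\phi\in V_2:\pi\phi\in V_2\}$, and the $\phi\in V_1$ with $\pi\phi\in V_1$ form a line. So we must show that the pairs $g,g'\in\langle f_{\xi\xi},f_{\xi\eta},f_{\eta\eta}\rangle$ with $g'=\pi g$ on $Z$ form a space of dimension at most one. If not, some nonzero pair has $g$ vanishing at $z=0$. Then $g=Af_{\xi\eta}+A'f_{\eta\eta}$ and $g'=A''f_{\eta\eta}$. The quintic $\xi g-\eta g'$ is divisible by $\xi^2$ and vanishes at the simple roots.

With two double roots, write $f=\xi^2\eta^2q$, where $q=\xi^2+c\xi\eta+\eta^2$. Since $\pi$ has a pole at $\eta=0$, we have $A'=0$. The quintic is $\xi^2\eta$ times a quadratic form with outer coefficients $8A-2A''$ and $8A-12A''$. This form is a multiple of $q$, so $A''=0$. Then $g$ vanishes doubly at $\eta=0$, so $A=0$, a contradiction.

With one double root, the quintic is zero. Write $f=\xi^2(\eta^4+a\xi^2\eta^2+b\xi^3\eta+c\xi^4)$. Comparing coefficients gives $A'=0$, $2A=3A''$ and $a=b=0$, and we may take $c=1$. The pair is thus unique up to a scalar, so a second pair has $g(0)\ne0$. The second partials span $\langle15z^4+1,z,z^2\rangle$, and we normalize $g(0)=1$. At the roots $z^4=-1$, the equation $g'=zg$ forces $g'\equiv-14z\bmod z^2$. This gives $\pi=-14z$ at the double root, again a contradiction.
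\end{proof}

\section{Moving points onto a cubic}

Let $B$ be a smooth curve with normal bundle $N$ on a smooth projective surface $X$, and let $\Lambda$ be a line bundle on $B$. A \emph{polynomial} of degree at most $j$ with values in $\Lambda$ is an element of $\bigoplus_{i=0}^jH^0(B,\Lambda\otimes N^{-i})$. We regard it as a section on the total space of $N$.

\begin{lem}\label{limit}
Let $A$ be a line bundle on $X$, and let $y_1,\dots,y_n$ be distinct points of the total space of $N$. Suppose that no nonzero polynomial of degree less than $a$ with values in $A|_B$ has multiplicity at least $x_i$ at each $y_i$. Move $n$ points of $X$ onto $B$ with normal velocities $y_i$. Then every limit of sections of $A$ with multiplicities at least $x_i$ at the moving points vanishes along $aB$.
\end{lem}

\begin{proof}
Take a family of such sections over a disc. Let $j$ be its order of vanishing along $B\times\{0\}$ in the total space. Its leading form is a nonzero polynomial of degree at most $j$ with the given multiplicities. So $j\ge a$.
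\end{proof}

Now take $B=\G$. The pair $(\G,N)$ is a very general elliptic curve with a line bundle of degree zero. Let $R$ be the ruled surface obtained from $N$ by adding a section $\G_\infty$. Translations of $\G$ lift to $R$, and they act transitively on the line bundles of a given degree $b>0$. So taking the points $y_i$ general has the same effect as taking both the points and $\Lambda$ general.

\begin{lem}\label{poly}
Let $\deg\Lambda=b>0$. A nonzero polynomial with multiplicities at least $x_1,\dots,x_n$ at $n$ general points has degree at least $a$, where
\begin{enumerate}
\item[(i)] $a=\lfloor2(\sum x_i-b)/n\rfloor+1$; or
\item[(ii)] $n=1$, $x=x_1$, and $a=\nu(2x+1-2\nu b)$ for any integer $\nu\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sections of $R$ of self-intersection $2c$ form a family of dimension $2c$, so each contains at most $\min(2c,n)$ of the points. Hence the elementary transform $\P(\mathcal V)$ of $R$ at the $n$ points has no negative section, and $\mathcal V$ is semistable. A polynomial of degree $j$ as in the statement gives a section of a twist of $S^j\mathcal V$. This bundle is semistable of slope $nj/2+b-\sum x_i$. As $\Lambda$ is general, the slope must be positive.

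(ii) By semicontinuity it suffices to treat one triple $(\G,N,\Lambda)$. Put
$$
\sigma_i=\frac{(2\nu+1)i+\nu+\frac12}{2\nu^2}.
$$
Take $\G=\C^*/q^{\mathbb Z}$ with $0<q<1$. Choose $\Lambda$ and $N$ so that the sections of $\Lambda\otimes N^{-i}$ are the functions with $\phi(qz)=q^{\sigma_i}z^{-b}\phi(z)$. A basis of this space is
$$
\sum_{l\in\mathbb Z}q^{\,l(k-\sigma_i)+bl(l-1)/2}z^{k+lb},\qquad\sigma_i<k<\sigma_i+b.
$$
As $q\to0$, these functions tend locally uniformly to $z^k$. So it suffices to show that no nonzero combination of the monomials $z^kw^i$, with $0\le i<a$ and $k$ as above, has multiplicity at least $x$ at $(1,1)$. Equivalently, the exponents $(i,k)$ must impose independent conditions on plane curves of degree $x-1$ (cf.\ \cite{DJ}).

The exponents on the line $\nu k-i=y$ have $i\equiv-y\bmod\nu$ and
$$
2\nu y-\nu-2\nu^2b\le i<2\nu y-\nu.
$$
Since $0\le i<a$, there are at most $\min(2y-1,\,2x+2-2y)$ of them. So the exponents lie on $x$ parallel lines, which carry at most $x,x-1,\dots,1$ of them in some order. Such a set imposes independent conditions.
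\end{proof}

Let $G_0$ be a class with $G_0\cdot\G=b>0$. Select some multiplicities $x_1\ge\dots\ge x_n$ among $m_{10},\dots,m_r$, and take $a\ge0$ as in Lemma~\ref{poly}. To \emph{remove} these multiplicities is to set them equal to zero and subtract $a\G$. The resulting class $G$ has
$$
G\cdot\G=b,\qquad\chi(G)=\chi(G_0)+\ell,\qquad\ell=\sum\binom{x_i+1}2-ab.
$$
We call $\ell$ the \emph{loss}. With $\binom t2=t(t-1)/2$ for all $t\in\mathbb Z$, the loss is $\binom{x-2\nu b+1}2$ in case (ii). For $n=2$ it is $\binom{b-x_1}2+\binom{b-x_2}2$.

\begin{prop}\label{remove}
We have $h^0(G)\ge h^0(G_0)$. More precisely, $G$ has $h^0(G_0)$ independent sections of multiplicity at least $\mu$ at a general point of $\G$, where $\mu=x_1-a$. If $n=\nu=1$, the same holds with $\mu=x-2b$.
\end{prop}

\begin{proof}
The first two assertions follow from Lemmas~\ref{limit} and~\ref{poly}.

For the last one we need a curve on $R$, which we construct from odd sections, as on abelian surfaces \cite{Bau}. Let $\vartheta$ be the odd theta function of $\G$, and let $\alpha\in\G$ correspond to $N^{-1}$. The functions
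$$
\vartheta(z),\qquad\vartheta(z+i\alpha)w^i+\vartheta(z-i\alpha)w^{-i}\quad(i=1,2)
$$
are odd under $(z,w)\mapsto(-z,w^{-1})$. So some nonzero combination has multiplicity at least $3$ at $(0,1)$. It involves the term $i=2$, since otherwise it would contain the fiber $z=0$ and reduce to $\vartheta(z)$.

Multiplied by $w^2$, this combination defines a curve in $R$ of degree $4$ on the fibers and degree $1$ on $\G_\infty$. The curve contains no fiber, and neither the zero section nor $\G_\infty$. As $N$ is not torsion, every other integral curve meets $\G_\infty$, so our curve is integral. It has self-intersection $8$ and arithmetic genus $4$. Its strict transform $T$ on the blow-up of $(0,1)$ is therefore a smooth elliptic curve with $T^2=-1$.

Now blow up $\G\times\{0\}$ in the total space of Lemma~\ref{limit}, and then blow up the moving point. A family of sections gives a section of the line bundle $\mathcal A$ obtained from $A$ by subtracting $a$ and $x$ times the two exceptional divisors. Since $a=2(x-b)+1$,
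$$
\mathcal A\cdot T=a+4b-3x=1-\mu.
$$
The conormal bundle $\mathcal N$ of $T$ in the threefold is an extension of two line bundles of degree one. For $i<\mu$, the bundle $\mathcal A\otimes S^i\mathcal N$ is thus filtered by line bundles of degree at most zero. They are nontrivial because $\Lambda$ is general. So the section vanishes to order $\mu$ along $T$. Its restriction to $X$ has multiplicity at least $\mu$ at $T\cap\G_\infty$, which is a general point of $\G$.
\end{proof}

\begin{rmk}\label{sharp}
All points of $R$ off the two disjoint sections are equivalent under automorphisms. So $T$ is an irrational negative curve whose image has a triple point at a very general point of $R$.
\end{rmk}

If $G_0$ is effective, Proposition~\ref{remove} shows that
\begin{equation}\label{first}
G\text{ is effective and }h^1(G)\ge h^1(G_0)-\ell.
\end{equation}
Suppose that $0\le\mu\le b$. Vanishing to order $\mu$ at a general point of $\G$ either imposes $\mu$ independent conditions on $H^0(G)$ or forces vanishing on $\G$. Since $\chi(G-\G)=\chi(G)-b$,
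\begin{equation}\label{second}
G\text{ or }G-\G\text{ is effective with }h^1\ge h^1(G_0)-\ell+\mu.
\end{equation}

\begin{lem}\label{ten}
Let $G$ be an effective class on ten points, and put $c=-K\cdot G$.
\begin{enumerate}
\item[(i)] If $c\ge0$, then $h^1(G)\le\binom c2$. Moreover $h^1(G)\le\binom{c-1}2$, unless $\chi(G)=1-\binom c2$.
\item[(ii)] If $-4\le c<0$ and $G^2\le6$, or if $c=-5$ and $G^2<0$, then $h^1(G)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{zar} we have $c=\sum a_j-K\cdot P$. If some $C_j$ occurs, then $P$ comes from nine points, and $K\cdot P\le0$.

(i) By Theorem~\ref{known}, $h^1(G)=\sum\binom{a_j}2$, and $\sum a_j\le c$. If $h^1(G)>\binom{c-1}2$, then $a_1=c$ and $K\cdot P=0$. In that case $P$ is equivalent to a multiple of $\omega_9$, and $\chi(P)=1$.

(ii) No $C_j$ occurs, so we may assume that $G=L-xE_{10}$ is standard. Put $k=-c$, so that $x=k+b$. We have $b>0$, since multiples of $\G$ do not move. As $m_9\ge x$, Lemma~\ref{nine} gives
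$$
b^2\le k^2+G^2\le24,\qquad m_1\le k+b+\frac{k^2+G^2}{2b}.
$$
If $b=1$, we can remove $x$ without loss, and \eqref{first} and (i) give $h^1(G)=0$. If $b\ge2$ and $k\le4$, then $m_1\le11$, and Theorem~\ref{known} applies.

Let $k=5$. Then $\chi(G)\le-2$, so $h^1(G)\ge3$ and $m_1\ge12$. If $b=2$, we remove $x=7$ without loss, contradicting (i). If $b=3$ or $4$, then $m_1=12$ and $\Delta=0$, so $G$ is $(36;12^8,9,8)$ or $(32;12,10^8,9)$. Remove $x$ with $a=11$. The first class gives a cubic through eight of the points that is singular at a general point of $\G$. The second gives an effective class of negative degree. Both are impossible.
\end{proof}

\section{Proof of the main theorem}

Put $G_0=C+E_i$ if some $m_i$ equals $1$, and $G_0=C$ otherwise. This is a standard effective class with $h^1(G_0)=h$. By Theorem~\ref{known} we can write
$$
G_0=L-\sum_{i=10}^rm_iE_i,\qquad r\ge10,\quad m_r=m,
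$$
with $L$, $L'$ and $b>0$ as in Lemma~\ref{nine}. We call $(m_{10},\dots,m_r)$ the \emph{tail}, and put
$$
x=m_{10},\qquad\S=\sum_{i\ge10}m_i^2,\qquad k=K\cdot G_0=\sum_{i\ge10}m_i-b.
$$
Either $G_0^2<0$, or $G_0^2=0$ and $h^0(G_0)=2$. So Riemann--Roch gives
\begin{equation}\label{rr}
k<2h,\qquad k-2h\le G_0^2\le0,\qquad G_0^2\equiv k\bmod2.
\end{equation}
We also have $L'^2=\S+G_0^2-2bm_9$, $m_9\ge x$ and $m_1\ge12$. Proposition~\ref{bound} and Lemma~\ref{nine} now yield
\begin{equation}\label{adm}
k\le3,7,13,17\ \text{ for }m=3,4,5,6;\qquad2bx\le\S;\qquad b(24-b)\le\S.
\end{equation}
Finitely many tails and values of $b$ satisfy \eqref{adm}. We exclude them all.

Suppose that we remove, in one or more steps, all of the tail except one multiplicity $z$, with total loss $\ell$. We obtain a class $G$ on ten points with $c=b-z$. Write $c_+=\max(c,0)$. By \eqref{first} and Lemma~\ref{ten}, each of the following conditions is contradictory:
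\begin{align}
&c\ge-4\quad\text{and}\quad\ell+\tbinom{c_+}2\le k/2;\tag{A}\\
&c\ge1,\quad\ell+\tbinom{c-1}2\le k/2\quad\text{and}\quad\ell+\tbinom c2\ge10.\tag{B}
\end{align}
For (A), note that $\chi(G)\le1$, so $G^2\le-c$. For (B), note that $\chi(G)\ge\ell-8$.

The case $r=10$ contradicts Theorem~\ref{known} or Lemma~\ref{ten}(ii), since $k\le5$. If $b=1$, the whole tail can be removed without loss, one point at a time, contradicting Lemma~\ref{ten}(i). So $r\ge11$ and $b\ge2$. The inequality $2bx\le\S$ implies $b\le k$. If $m\le4$, then $b\le7$ and $\S\le(b+3)^2+16<b(24-b)$. Hence $m$ is $5$ or $6$.

\subsection*{Eleven points}
The tail is $(x,m)$. Remove $x$, and put $u=x-2\nu b$. Condition (A) reads
$$
u^2+2\tbinom{(b-m)_+}2\le(2\nu-1)b+m.
$$
For $b\le4$ it holds if we choose $\nu$ with $-b\le u<b$. For $b\ge5$ take $\nu=1$. By \eqref{adm}, the possible values of $u$ are as follows.
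$$
\begin{array}{c|cccccccc}
b&5&6&7&8&9&10&11&12\\\hline
m=5&[-1,3]&[-2,2]&[-2,1]&[-1,0]&-1&&&\\
m=6&[-2,6]&[-3,5]&[-3,4]&[-2,3]&[-2,2]&[-2,1]&[-1,0]&-1
\end{array}
$$
Condition (A) holds for $b\le10$ and $u\le3$. It holds with $\nu=2$ for $(b,x)=(5,16)$. Condition (B) holds for $b=11$. For $b=12$ we find $L'^2=12$, contrary to Lemma~\ref{nine}(i).

This leaves $m=6$ and $(b,u)=(5,4),(5,5),(6,4),(6,5),(7,4)$, where $h\ge8$. Here the last assertion of Proposition~\ref{remove} gives a point of multiplicity $u$ on $\G$. This point and the first nine are ten general points of a cubic, so we may exchange its role with that of the ninth. The ninth multiplicity is now $\mu=m_9-a$, where
$$
2b\mu=u^2+36-2b+G_0^2-L'^2.
$$
By \eqref{rr} and Lemma~\ref{nine}, $0\le\mu\le4$, and $\mu>0$ if $b=u$. Let $G$ be the class on ten points in which $u$ replaces $\mu$. It has $h^0(G_0)$ sections of multiplicity at least $\mu$ at a general point of $\G$, and
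$$
\chi(G)=\chi(G_0)+\tbinom{\mu+1}2,\qquad G\cdot\G=b-u+\mu,\qquad G^2=G_0^2-2b+\mu^2.
$$
As in \eqref{second}, $G$ or $G-\G$ is effective with $h^1\ge h-\binom\mu2>0$. But both classes have $-5\le c\le1$ and square at most $6$, the square being negative if $c=-5$. This contradicts Lemma~\ref{ten}.

\subsection*{Twelve points}
The tail is $(x,y,m)$. If $b\le4$, remove $x$ and $y$ separately. Each loss is at most $1$, except for a loss of $3$ at multiplicity $8$ when $b=3$, and at multiplicity $5$ when $b=4$. By \eqref{adm}, the exception occurs at most once. So $\ell\le4$, while $k\ge11$, and (A) holds.

For $b\ge5$ remove the pair $(y,m)$. The second inequality in (A) becomes
\begin{equation}\label{pair}
(b-y)^2+(b-m)^2+(b-x)_+^2\le b+\max(b,x).
\end{equation}
We have $c\ge-4$ unless the tail is $(b+5,6,6)$ and $b\le9$. In that case $c=-5$ and $G^2=2(b-6)^2-2b-1<0$, so Lemma~\ref{ten} still applies.

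For $b\le7$, \eqref{pair} follows from the bound on $k$. For $b\ge8$, \eqref{adm} leaves the following possibilities for $(x,y)$.
$$
\begin{array}{c|l|l}
b&m=5&m=6\\\hline
8&y=7,8\text{ or }(10,6)&6\le y\le9\\
9&y=8&7\le y\le10,\text{ or }y=6\text{ and }x\ge12\\
10&(9,9)&8\le y\le10\text{ or }(14,7)\\
11&&y=10,11\text{ or }(9,9),(13,9)\\
12&&(11,11),(12,11)\\
13&&(12,12)
\end{array}
$$
Inequality \eqref{pair} holds for $b=8,9$. For $b=10$ and $m=5$ we get $L'^2=6$, contrary to Lemma~\ref{nine}(i). So let $m=6$.

For $b=10$, \eqref{pair} fails only at $(8,8)$, $(9,8)$ and $(14,7)$. There \eqref{second}, with $\mu=3$, gives an effective class with $h^1\ge3$. As $c=2,1,-4$ respectively, and $G^2=4$ in the last case, this contradicts Lemma~\ref{ten}.

For $b=11$ and $y\ge10$, remove $(x,y)$ instead. Then $\ell\le1$ and $k\ge15$, so (B) holds. For $b=11$ and $y=9$ we get $L'^2=0$. For $b=12$ we get $L'^2=12$ or $14$. These values contradict Lemma~\ref{nine}(i).

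For $b=13$ we get $L'^2=11$, so $G_0=(42;17,12^{10},6)$. Remove the pair $(12,6)$, with $a=\mu=6$. We find that $(24;12,11,6^9)$ is effective when its last ten points lie on a cubic. A quadratic transformation turns this into $(19;7,6^9,1)$. The points now lie on a quartic, with nodes at the simple point and at one of the sixfold points. Irreducible quartics with one assigned node and one free node form a family of dimension $10$, so they pass through nine further general points. Hence $(19;7,6^9)$ is effective at general points. This class is standard with $\chi=-7$, contrary to Theorem~\ref{known}.

\subsection*{Thirteen or more points}
The inequality $2bx\le\S$ implies
$$
x^2+(r-10)\,m(2x-m)\le2kx.
$$
For $m=5$, either $r=13$ and $x\le6$, or the tail is $(5^5)$. In all these cases $\S<b(24-b)$. For $m=6$, either $r=13$ and $x\le9$, or the tail is $(6^5)$.

Let $r=13$. The solutions of \eqref{adm} are the following $34$, where we write $xyz$ for the tail $(x,y,z,6)$.
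$$
\begin{array}{c|ccccccc}
xyz&666&766&776&777&866&876&877\\
b&7\text{--}12&8\text{--}11&9\text{--}12&10\text{--}13&9,10&10,11&11,12\\\hline
xyz&886&887&888&966&976&986&996\\
b&11,12&12,13&13,14&10&11&12&13
\end{array}
$$
Removing the triple $(y,z,6)$ excludes twenty of them. We use (B) for the starred entries and (A) for the others.
$$
\begin{array}{c|cccc|ccc|cc|c|c|c}
yz&\multicolumn{4}{c|}{66}&\multicolumn{3}{c|}{76}&\multicolumn{2}{c|}{77}&86&87&88\\\hline
b&7&8&9&10&9&10&11&10&11&11&12&13\\
a&8&7&7&6&7&7&6&7&7&7&7&7\\
\ell&7&7&0&3&7&0&4&7&0&1&1&2\\
x&6&6,7&6,7,8&7,8,9&7&7,8&7^*,8&7^*&7,8&8&8&8^*
\end{array}
$$
Fourteen cases remain.
\begin{itemize}
\item For $777$ with $b=12$ we get $L'^2=12$ or $14$, contrary to Lemma~\ref{nine}(i).
\item For $666$ with $b=10,11,12$ we have $\Delta\le4$. By Lemma~\ref{nine}(ii), $L=7\G+5Q$ or $L=6\G+6Q$.
\item In the other ten cases $\S-2bx<b-2$. By Lemma~\ref{nine}(i), $b$ is even and $L=x\G+\frac b2Q$.
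\end{itemize}
When $L=m_9\G+\frac b2Q$, remove the whole tail at once. Then $a=\lfloor k/2\rfloor+1$, and $(L-a\G)\cdot Q\ge0$ requires $k<2m_9$. This leaves only $986$ with $b=12$. There we remove $(8,6,6)$, with $a=\ell=6$ and $\mu=2$. By \eqref{second} we obtain an effective class with $h^1\ge5$ and $c=3$, contrary to Lemma~\ref{ten}.

Finally, let the tail be $(6^5)$. Then $13\le b\le15$ and $m_9=6$, so $L'$ is a sum of at least six generators other than $H$.
\begin{itemize}
\item If $b=15$, then $L'^2=0$, contrary to Lemma~\ref{nine}(i).
\item If $b=14$, then $L'^2=10$ or $12$, so $L'=Q'+5Q$.
\item If $b=13$, then $L'^2=23$. The generators $\omega_7$ and $\omega_8$ cannot occur, as they give $L'^2\ge2b-2$. So $L'=\omega_6+5Q$.
\end{itemize}
Thus $G_0$ is $(25;12,7,6^{12})$ or $(26;12,7^5,6^8)$.

Apply Lemma~\ref{limit} to a general curve $B\in|Q|$ and four of the sixfold points. The normal bundle is trivial, and we choose the $y_i$ on the graph of a map $B\to\P^1$ of degree two. The strict transform of this graph has square zero, hence is nef. So a polynomial of degree $j$ with four sixfold points satisfies $d-m_1+2j\ge24$. We may therefore take $a=6$ for the first class and $a=5$ for the second. It follows that $(19;7,6^9)$ or $(21;7^6,6^4,1)$ is effective. These classes are standard, with $\chi=-7$ and $\chi=0$. This contradicts Theorem~\ref{known}, and Theorem~\ref{main} is proved.\qed

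\end{document}
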